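\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite,thmtools,thm-restate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[thm]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\inner[2]{\langle #1, #2 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Rdd}{\mathbb{R}^{2d}}
\newcommand{\tco}{\mathcal{T}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[On isoperimetric inequalities for localization operators]{On isoperimetric inequalities for mixed-state localization operators in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which domains of a given measure are optimal for the mixed-state localization operators of an isotropic Gaussian density operator, a class that contains Daubechies' operators with Gaussian window. In every dimension and for every measure, balls are the only domains that minimize the entanglement entropy, minimize the Fredholm determinants, or maximize the Schatten $p$-norms with $1<p\leq 2$. These are instances of one inequality for the traces of all functions with operator monotone derivative. The hypothesis cannot be weakened to convexity: in phase spaces of dimension four or more, balls fail to maximize the Schatten $p$-norm for every large finite $p$. For arbitrary convex Lipschitz functions we show that balls become optimal as the measure grows. This gives the sharp constant in a lower bound for the error of the accumulated Cohen class distribution, valid for all domains. The main new tool is a Steiner symmetrization along complex lines, which rests on a rearrangement inequality for sums of tensor products of operators.
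\end{abstract}
\maketitle

\section{Introduction}

Abreu, Gr\"ochenig, Pereira and Romero \cite{AGR,APR} showed that a localization operator differs from a projection by an amount controlled by the perimeter of its domain, and Luef and Skrettingland \cite{LS} extended this to mixed-state localization operators. These are upper bounds, and balls serve there to show that their order is correct. We take up the converse question. Which domain of a given measure makes a localization operator most nearly a projection?

To state the problem we need some notation from quantum harmonic analysis \cite{Werner,LSmixed}. For $z=(x,\omega)\in\Rdd$ let $\pi(z)\psi(t)=e^{2\pi i\omega\cdot t}\psi(t-x)$ and $\alpha_z(S)=\pi(z)S\pi(z)^*$. A function $f$ and an operator $S$ have the convolution
\[
f\star S=\int_{\Rdd}f(z)\alpha_z(S)\,dz .
\]
If $S$ is a density operator, meaning that $S\geq0$ and $\tr S=1$, then $\chi_\Omega\star S$ is called a \textit{mixed-state localization operator}. Let $\Pi$ be the projection onto $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$, let $g_s(z)=s^{-d}e^{-\pi|z|^2/s}$, and let $g_0$ be the point mass at the origin. Throughout the paper we fix $v\geq\frac12$ and work with the density operator
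\[
G=G_v:=g_{v-1/2}\star\Pi,
\]
whose Weyl symbol is $g_v$. We write $T_f=f\star G$ and $T_\Omega=\chi_\Omega\star G$. For $v=\frac12$ these are the operators of Daubechies \cite{Daub}. The symmetric decreasing rearrangement of $f$ is denoted by $f^*$, and $\Omega^*$ is the centered ball with $|\Omega^*|=|\Omega|$.

Nicola and Tilli \cite{NT} proved that for $v=\frac12$ balls maximize the operator norm of $T_\Omega$. Nicola and Riccardi \cite{NR} did the same for the Hilbert--Schmidt norm, where the Riesz rearrangement inequality applies. This suggests that balls should maximize every Schatten norm, and more generally $\tr\Phi(T_\Omega)$ for every convex $\Phi$. For $d=1$ the question is studied in \cite{NRT1,NRT2,Zhang}. In that case the inequality follows from a majorization theorem of De Palma \cite{DP}, as we recall in section \ref{sec:planar}. The theorem on Gaussian channels behind De Palma's result is false in higher dimensions \cite{DMLG}. Sharp Young inequalities for operators \cite{Young} do not answer the question either, since they constrain a norm of the symbol and have Gaussian optimizers. For $d\geq2$ we know of no norm or entropy, apart from the two norms above, for which balls have been shown to be optimal at every measure.

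We call a continuous function $\Phi:[0,1)\to\R$ \textit{admissible} if $\Phi(0)=0$ and $\Phi$ has an operator monotone derivative on $(0,1)$. Our main result is the following.

\begin{restatable}[Isoperimetric inequality]{thm}{isoperimetric}\label{thm:main}
Let $d\geq1$ and let $\Phi$ be admissible. If $f\in L^1(\Rdd)$ and $0\leq f\leq1$, then
\[
\tr\Phi(f\star G)\leq\tr\Phi(f^*\star G).
\]
Suppose that $f=\chi_\Omega$ with $|\Omega|>0$, that $\Phi$ is not linear and that the right-hand side is finite. Then equality holds if and only if $\Omega$ is a ball, up to a null set.
\end{restatable}

The theorem covers the standard measures of how far $T_\Omega$ is from a projection.

\begin{cor}\label{cor:main}
Among the sets $\Omega\subset\Rdd$ of a given finite positive measure, balls are the only
\begin{enumerate}[(i)]
\item minimizers of the entanglement entropy $-\tr\big[T_\Omega\log T_\Omega+(I-T_\Omega)\log(I-T_\Omega)\big]$, and of the von Neumann entropy $-\tr[T_\Omega\log T_\Omega]$;
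\item maximizers of $\tr T_\Omega^p$ for $1<p\leq2$, and minimizers of $\tr T_\Omega^p$ for $0<p<1$;
\item minimizers of $\det(I+cT_\Omega)$ for $c\geq-1$, $c\neq0$.
\end{enumerate}
\end{cor}

In the plane, convexity of $\Phi$ is enough for theorem \ref{thm:main}. In higher dimensions it is not, and the expected statement about Schatten norms is false.

\begin{restatable}[Symmetry breaking]{thm}{breaking}\label{thm:breaking}
Let $d\geq2$ and $v=\frac12$. There is a number $p_d$ such that for every $p\in(p_d,\infty)$ some compact set $\Omega\subset\Rdd$ satisfies $\tr T_\Omega^p>\tr T_{\Omega^*}^p$.
\end{restatable}

For a fixed convex function this failure disappears, to leading order, when the measure is large. After subtracting a linear function and changing the sign, we may consider a concave $\phi$ with $\phi(0)=\phi(1)=0$. Put
\[
F(t)=v^{-1/2}\int_{-\infty}^te^{-\pi x^2/v}\,dx,\qquad c_\phi=\int_\R\phi(F(t))\,dt .
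\]
We say that a sequence of sets $\Omega_n$ is \textit{asymptotically round} if $|\Omega_n\sd(y_n+\Omega_n^*)|/|\Omega_n|\to0$ for suitable points $y_n$.

\begin{restatable}[Asymptotic isoperimetric inequality]{thm}{asymptotic}\label{thm:asymptotic}
Let $\phi\neq0$ be a concave Lipschitz function on $[0,1]$ with $\phi(0)=\phi(1)=0$, and let $\Omega_n\subset\Rdd$ be sets of finite measure with $|\Omega_n|\to\infty$. Then
\[
\liminf_{n\to\infty}\frac{\tr\phi(T_{\Omega_n})}{|\partial\Omega_n^*|}\geq c_\phi=\lim_{n\to\infty}\frac{\tr\phi(T_{\Omega_n^*})}{|\partial\Omega_n^*|}.
\]
If the first quotient converges to $c_\phi$, then $\Omega_n$ is asymptotically round.
\end{restatable}

The constant $c_\phi$ is known from Oldfield's two-term Szeg\H{o} theorem \cite{Oldfield} for dilates of one smooth domain, see also \cite{CE}. The point of theorem \ref{thm:asymptotic} is that the sets are arbitrary. They may have structure at the scale of the window, where such expansions give no information.

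Finally we return to the main object of \cite{LS}. Let $h_k^\Omega$ be orthonormal eigenfunctions of $T_\Omega$, listed by decreasing eigenvalue, and let $A_\Omega=\lceil|\Omega|\rceil$. The \textit{accumulated Cohen class distribution} is
\[
\rho_\Omega(z)=\sum_{k=1}^{A_\Omega}\inner{\alpha_z(G)h_k^\Omega}{h_k^\Omega}.
\]

\begin{restatable}[Smallest possible error]{thm}{accumulated}\label{thm:accumulated}
Let $B_R\subset\Rdd$ be a ball of radius $R$. As $R\to\infty$,
\[
\inf_{|\Omega|=|B_R|}\|\rho_\Omega-\chi_\Omega\|_{L^1}=\Big(\frac{\sqrt v}{\pi}+o(1)\Big)|\partial B_R|.
\]
Balls attain this asymptotic value, and every sequence of sets that attains it is asymptotically round.
\end{restatable}

The usual symmetrization arguments do not apply to $T_\Omega$. The integrals that represent $\tr T_\Omega^m$ oscillate for $m\geq3$, and for $d\geq2$ reflections in real hyperplanes are not symmetries of the problem. We slice $\Omega$ by parallel \textit{complex} lines instead. This writes $T_\Omega$ as an integral of tensor products whose first factors are planar localization operators. Proposition \ref{prop:tensor} shows that $\tr\Phi(T_\Omega)$ can only increase when the eigenvectors of these factors are aligned, after which the planar result applies slice by slice. The proof of that proposition adapts Edmonds' greedy argument for submodular set functions \cite{Edmonds}. The link between submodularity and operator monotone derivatives is due to Audenaert, Hiai and Petz \cite{AHP} and to Friedland and Gaubert \cite{FG}.

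Theorem \ref{thm:main} is proved in sections \ref{sec:slices} and \ref{sec:main}, and theorems \ref{thm:asymptotic} and \ref{thm:accumulated} in section \ref{sec:sharp}. The last section contains corollary \ref{cor:main}, theorem \ref{thm:breaking} and an extension to non-Gaussian density operators.

\section{Preliminaries}

\subsection{Gaussian density operators}
We identify $(x,\omega)\in\Rdd$ with $x+i\omega\in\C^d$ and write $\Pi_z=\alpha_z(\Pi)$. For bounded $f$ we have, in the weak sense,
\begin{equation}\label{eq:Tf}
T_f=\int_{\Rdd}(f*g_{v-1/2})(z)\,\Pi_z\,dz,\qquad\text{and}\qquad|\inner{\pi(z)\varphi}{\pi(y)\varphi}|=e^{-\pi|z-y|^2/2}.
\end{equation}
We use the following standard facts, see \cite{Daub,Folland,LS}.
\begin{enumerate}
\item[(G1)] The map $f\mapsto T_f$ preserves positivity, $T_1=I$, and $T_f$ has Weyl symbol $f*g_v$. If $f\in L^1$, then $\tr T_f=\int f$ and the trace norm satisfies $\|T_f\|_\tco\leq\|f\|_{L^1}$.
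\item[(G2)] If $\sigma$ is a unitary map of $\C^d$ followed by a translation, there is a unitary operator $U$ with $U\Pi_zU^*=\Pi_{\sigma z}$ for all $z$. Hence $UT_fU^*=T_{f\circ\sigma^{-1}}$.
\item[(G3)] If $A\geq0$ is bounded and nonzero, then $\tr(A\alpha_z(G))>0$ for almost every $z$. The reason is that $z\mapsto\inner{\psi}{\pi(z)\varphi}$ is real-analytic, and not identically zero when $\psi\neq0$.
\item[(G4)] Put $r_j=\pi|z_j|^2$. The Hermite functions satisfy $\inner{\Pi_zh_\alpha}{h_\alpha}=\prod_jr_j^{\alpha_j}e^{-r_j}/\alpha_j!$, and they diagonalize $T_f$ if $f$ depends only on $r_1,\dots,r_d$. For $v=\frac12$ the ball $\{\pi|z|^2<s\}$ has the eigenvalues $1-Q_{|\alpha|+d}(s)$, where $Q_m(s)=e^{-s}\sum_{k<m}s^k/k!$.
\end{enumerate}

From now on a \textit{symbol} is an integrable function with values in $[0,1]$. For a symbol $f$, the operator $T_f$ is compact and $I-T_f=T_{1-f}$ is injective by (G3). Therefore
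\begin{equation}\label{eq:norm}
\|T_f\|<1 .
\end{equation}
If $f\neq0$ is symmetric decreasing, then so is $f*g_{v-1/2}$, which is thus a superposition of characteristic functions of centered balls. By (G4), the eigenvalue of $T_f$ on $h_\alpha$ is then a strictly decreasing function of $|\alpha|$.

\subsection{Operator theory}
The basic admissible functions are
\[
\Phi_c(t)=\int_0^t\frac{\tau}{1+c\tau}\,d\tau,\qquad c\geq-1 .
\]
Thus $\Phi_0(t)=t^2/2$, and $\Phi_c(t)=t/c-c^{-2}\log(1+ct)$ for $c\neq0$.

\begin{lem}\label{lem:calculus}
Let $X,Y\geq0$ have norm less than one. Put $D=Y-X$ and $R_\sigma=(I+c(X+\sigma D))^{-1}$.
\begin{enumerate}[(a)]
\item We have $\Phi_c'(Y)-\Phi_c'(X)=\int_0^1R_\sigma DR_\sigma\,d\sigma$. In particular, $X\leq Y$ implies $\Phi_c'(X)\leq\Phi_c'(Y)$.
\item If $X$ and $Y$ are trace class, then
\[
\tr\Phi_c(Y)-\tr\Phi_c(X)=\int_0^1\tr\big[D\,\Phi_c'(X+\theta D)\big]\,d\theta\geq\tr\big[D\,\Phi_c'(X)\big],
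\]
and the inequality is strict unless $X=Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Both identities follow by differentiating along the segment from $X$ to $Y$. By (a), the integrand in (b) has the derivative $\tr[DR_\theta DR_\theta]$, which is the squared Hilbert--Schmidt norm of $R_\theta^{1/2}DR_\theta^{1/2}$.
\end{proof}

The next lemma reduces theorem \ref{thm:main} to the functions $\Phi_c$.

\begin{lem}\label{lem:loewner}
Let $X,Y\geq0$ be trace class operators of norm less than one with $\tr X=\tr Y$, and suppose that $\tr\Phi_c(X)\leq\tr\Phi_c(Y)$ for all $c\geq-1$. Then every admissible $\Phi$ satisfies
\[
-\infty\leq\tr\Phi(X)\leq\tr\Phi(Y)<\infty .
\]
If $\Phi$ is not linear and the two traces are equal and finite, then $\tr\Phi_c(X)=\tr\Phi_c(Y)$ for some $c$.
\end{lem}
\begin{proof}
By L\"owner's theorem \cite[Ch.~V]{Bhatia} there is a finite positive measure $\mu$ on $[-2,2]$ with $\Phi''(t)=\int(1-a(t-\frac12))^{-2}d\mu(a)$. It has no atom at $a=-2$, since $\Phi$ is bounded near $0$. The substitution $a=-2c/(2+c)$ gives $\Phi''(t)=\int(1+ct)^{-2}d\nu(c)$ for a locally finite positive measure $\nu$ on $[-1,\infty)$. We integrate twice and use continuity at $0$ to get
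\[
\Phi(t)=bt+\int_{[-1,1]}\Phi_c(t)\,d\nu(c)+\int_{(1,\infty)}\Big(\Phi_c(t)-\frac tc\Big)d\nu(c),\qquad b\in\R .
\]
The first integrand lies between $0$ and $\Phi_{-1}(t)$, and the second is nonpositive. So we may take traces under both integrals, and the first gives a finite number. The claims follow, because $\nu\neq0$ when $\Phi$ is not linear.
\end{proof}

\subsection{Rearrangements}\label{sec:rearr}
We use the following results from \cite[Ch.~3]{LL}. Rearrangement is a contraction on $L^1$. If $h$ is strictly symmetric decreasing, then $\int fh\leq\int f^*h$, with equality only for $f=f^*$. The Riesz inequality states that
\[
\int(f*g)h\leq\int(f^**g^*)h^*
\]
for nonnegative functions. If $g$ is strictly symmetric decreasing and both sides are equal, finite and nonzero, then $f$ is a translate of $f^*$.

Let $e\in\C^d$ be a unit vector. The \textit{Steiner symmetrization} $f^e$ is obtained by replacing $f$, on each complex line $w+\C e$ with $w\perp\C e$, by its planar symmetric decreasing rearrangement about $w$. It is equimeasurable with $f$. It does not increase the Lipschitz constant of a nonnegative function with compact support, by the Brunn--Minkowski inequality on each slice, see \cite[Ch.~6]{Baernstein}.

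\section{Slices of mixed-state localization operators}\label{sec:slices}

\subsection{Notation for slices}
Write $z=(\zeta,w)\in\C\times\C^{d-1}$ and $L^2(\Rd)=L^2(\R)\otimes L^2(\R^{d-1})$. The symbol $\otimes$ always denotes this tensor product. Using superscripts for the dimension, we have $G=G^{(1)}\otimes G^{(d-1)}$. For a symbol $f$ this gives
\begin{equation}\label{eq:slices}
T_f=\int_{\C^{d-1}}S_w\otimes E_w\,dw,\qquad S_w=f(\cdot,w)\star G^{(1)},\qquad E_w=\alpha_w(G^{(d-1)}).
\end{equation}
Here $E_w\geq0$, $\tr E_w=1$ and $\int E_w\,dw=I$. For $d=1$ we read $\C^0$ as a point of mass one and put $E_w=1$. Eigenvalues $\lambda_1\geq\lambda_2\geq\dots$ are always listed with multiplicity.

\subsection{The planar case}\label{sec:planar}
In this subsection $d=1$. For an orthogonal projection $P$ of rank $K$ let $u_P(z)=\tr(P\Pi_z)$. The projection onto $h_0,\dots,h_{K-1}$ gives the symmetric decreasing function $u_K(z)=Q_K(\pi|z|^2)$. De Palma \cite{DP} proved that among states with a given spectrum, the one with decreasing eigenvalues in the Hermite basis has the most concentrated Husimi function. For the state $P/K$ his theorem reads as follows.

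\begin{prop}[\cite{DP}]\label{prop:depalma}
If $\psi\in C^1[0,1]$ is convex and $\psi(0)=0$, then $\int_\C\psi(u_P)\leq\int_\C\psi(u_K)$.
\end{prop}

We need the dual form of this statement.

\begin{lem}\label{lem:planar}
Let $f$ be a symbol on $\C$. Then
\[
\sum_{k=1}^K\lambda_k(T_f)\leq\sum_{k=1}^K\lambda_k(T_{f^*})\qquad\text{for all }K\geq1 .
\]
If $f=\chi_\Omega$ with $|\Omega|>0$ and equality holds for $K=1$, then $\Omega$ is a disc up to a null set.
\end{lem}
\begin{proof}
By approximation, proposition \ref{prop:depalma} holds for $\psi(t)=(t-\ell)_+$ with $\ell>0$. Let $B$ be a centered disc and let $\ell$ be the value of $u_K$ on $\partial B$. Then
\[
\int_Bu_P^*\leq\ell|B|+\int(u_P-\ell)_+\leq\ell|B|+\int(u_K-\ell)_+=\int_Bu_K .
\]
Let $P$ project onto the first $K$ eigenfunctions of $T_f$, and put $g=g_{v-1/2}$. We apply the Riesz inequality, or the Hardy--Littlewood inequality if $v=\frac12$, and then write $f^**g$ as a superposition of centered discs. This gives
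\[
\tr(PT_f)=\int(f*g)u_P\leq\int(f^**g)u_P^*\leq\int(f^**g)u_K=\sum_{k=1}^K\lambda_k(T_{f^*}).
\]
For $v>\frac12$ the last claim follows from the case of equality in the Riesz inequality. For $v=\frac12$ it is the uniqueness statement in the theorem of Nicola and Tilli \cite{NT}.
\end{proof}

\subsection{A consequence of operator monotonicity}
In \eqref{eq:slices}, neither the first nor the second factors commute among themselves. Define operators on $L^2(\R^{d-1})$ by
\[
M_k=\int_{\C^{d-1}}\lambda_k(S_w)E_w\,dw .
\]
If all $S_w$ were diagonal in one basis, with decreasing entries, then $T_f$ would be the direct sum of the $M_k$. The next result says that this arrangement is the best one.

\begin{prop}\label{prop:tensor}
For every symbol $f$ and every $c\geq-1$,
\[
\tr\Phi_c(T_f)\leq\sum_{k=1}^\infty\tr\Phi_c(M_k).
\]
If equality holds, then the top eigenspace of $S_w$ is the same for almost all $w$ with $\lambda_1(S_w)>\lambda_2(S_w)$.
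\end{prop}
\begin{proof}
Let $\delta_j(w)=\lambda_j(S_w)-\lambda_{j+1}(S_w)$. Where $\delta_j(w)>0$, let $P_{w,j}$ be the spectral projection of $S_w$ for its $j$ largest eigenvalues. Then $S_w=\sum_j\delta_j(w)P_{w,j}$. We sort the resulting pieces of $T_f$ by rank and set
\[
X_j=\int\delta_j(w)P_{w,j}\otimes E_w\,dw,\qquad B_j=\int\delta_j(w)E_w\,dw=M_j-M_{j+1},\qquad Y_j=\sum_{i\geq j}X_i .
\]
Thus $Y_1=T_f$ and $\|Y_j\|_\tco\to0$. Since $P_{w,j}$ is a projection of rank $j$,
\begin{equation}\label{eq:two}
0\leq X_j\leq I\otimes B_j\qquad\text{and}\qquad\tr[X_j(I\otimes A)]=j\tr(B_jA)\quad\text{for bounded }A .
\end{equation}
It follows that
\begin{equation}\label{eq:dominate}
Y_{j+1}+\theta X_j\leq I\otimes(M_{j+1}+\theta B_j)\qquad\text{for }0\leq\theta\leq1 .
\end{equation}
All these operators have norm at most $\|M_1\|$. This is less than one by \eqref{eq:norm}, applied to the symbol $w\mapsto\lambda_1(S_w)$. Lemma \ref{lem:calculus}, together with \eqref{eq:dominate} and \eqref{eq:two}, now gives
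\begin{align*}
\tr\Phi_c(Y_j)-\tr\Phi_c(Y_{j+1})&=\int_0^1\tr\big[X_j\,\Phi_c'(Y_{j+1}+\theta X_j)\big]\,d\theta\\
&\leq\int_0^1\tr\big[X_j\big(I\otimes\Phi_c'(M_{j+1}+\theta B_j)\big)\big]\,d\theta\\
&=j\big(\tr\Phi_c(M_j)-\tr\Phi_c(M_{j+1})\big).
\end{align*}
Let $\varepsilon\geq0$ be the loss in this inequality for $j=1$. We sum over $j\leq n$ and discard the term $-n\tr\Phi_c(M_{n+1})\leq0$. The result is
\[
\tr\Phi_c(T_f)-\tr\Phi_c(Y_{n+1})+\varepsilon\leq\sum_{k=1}^n\tr\Phi_c(M_k),
\]
and the inequality follows as $n\to\infty$.

Equality forces $\varepsilon=0$. By lemma \ref{lem:calculus}(a), $\varepsilon$ is the integral over $(\theta,\sigma)\in[0,1]^2$ of a continuous nonnegative function, which must therefore vanish at $\theta=\sigma=1$. With $R=(I+cM_1)^{-1}$, this means that
\begin{align*}
0&=\tr\big[X_1(I\otimes R)(I\otimes B_1-X_1)(I\otimes R)\big]\\
&=\iint\delta_1(w)\delta_1(w')\,\tr\big[P_{w,1}(I-P_{w',1})\big]\,\tr\big[RE_wRE_{w'}\big]\,dw\,dw' .
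\end{align*}
All factors are nonnegative, and the last is positive almost everywhere by (G3). Hence $P_{w,1}=P_{w',1}$ for almost all pairs with $\delta_1(w)\delta_1(w')>0$.
\end{proof}

\begin{rem}
The inequality uses nothing about the Gaussian window. The same proof works for any positive trace class operators $E_w$ with $\int E_w\,dw\leq I$, provided that $\|M_1\|<1$ and $\sum_k\tr M_k<\infty$.
\end{rem}

\section{The isoperimetric inequality for mixed-state localization operators}\label{sec:main}

In this section we write $J_c(f)=\tr\Phi_c(T_f)$. The first step is to show that one symmetrization increases $J_c$. The summation by parts in the proof is that of the Fan--Lorentz inequality \cite{FanLorentz}.

\begin{prop}\label{prop:steiner}
If $f$ is a symbol, $c\geq-1$ and $e\in\C^d$ is a unit vector, then $J_c(f)\leq J_c(f^e)$. If $f=\chi_\Omega$ and equality holds, then $f$ agrees almost everywhere with a translate of $f^e$ by an element of $\C e$.
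\end{prop}
\begin{proof}
By (G2) we may take $e=(1,0,\dots,0)$. Write $\lambda_k(w)=\lambda_k(S_w)$, and let $\mu_k(w)$ be the $k$th eigenvalue of $f(\cdot,w)^*\star G^{(1)}$. The corresponding eigenfunction is $h_{k-1}$ for every $w$. So \eqref{eq:slices} shows that $T_{f^e}$ is the direct sum of the operators $N_k=\int\mu_k(w)E_w\,dw$. In view of proposition \ref{prop:tensor}, it is enough to compare the $M_k$ with the $N_k$.

By lemma \ref{lem:calculus}(b),
\begin{equation}\label{eq:tangent}
\tr\Phi_c(N_k)-\tr\Phi_c(M_k)\geq\int\big(\mu_k(w)-\lambda_k(w)\big)m_k(w)\,dw,\qquad m_k(w)=\tr\big[E_w\Phi_c'(M_k)\big].
\end{equation}
Since $M_1\geq M_2\geq\dots\geq0$, lemma \ref{lem:calculus}(a) gives $m_1\geq m_2\geq\dots\geq0$. The partial sums $d_K=\sum_{k\leq K}(\mu_k-\lambda_k)$ are nonnegative by lemma \ref{lem:planar}. Hence
\[
\sum_{k=1}^n(\mu_k-\lambda_k)m_k=\sum_{K=1}^{n-1}d_K(m_K-m_{K+1})+d_nm_n\geq0 .
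\]
Summing \eqref{eq:tangent} over $k$, we obtain $\sum_k\tr\Phi_c(M_k)\leq J_c(f^e)<\infty$.

Suppose that $J_c(\chi_\Omega)=J_c(\chi_\Omega^e)$. Then \eqref{eq:tangent} is an equality for $k=1$, so $N_1=M_1$ by lemma \ref{lem:calculus}(b). Taking traces and using $\lambda_1\leq\mu_1$, we find that $\lambda_1(w)=\mu_1(w)$ almost everywhere. By lemma \ref{lem:planar}, almost every slice of $\Omega$ with positive area is a disc. If this disc has center $\zeta(w)$, then the top eigenvalue of $S_w$ is simple and has the eigenprojection $\Pi_{\zeta(w)}$. Equality also holds in proposition \ref{prop:tensor}, so $\zeta(w)$ is constant almost everywhere.
\end{proof}

We pass from $f^e$ to $f^*$ by a selection argument that is standard in symmetrization theory, see \cite{Baernstein}.

\begin{lem}\label{lem:iteration}
If $f$ is a symbol and $c\geq-1$, then $J_c(f)\leq J_c(f^*)$.
\end{lem}
\begin{proof}
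Since $\Phi_c$ increases to $\Phi_{-1}$ as $c\downarrow-1$, we may assume that $c>-1$. Then $\Phi_c'$ is bounded on $[0,1]$, so $J_c$ is continuous in the $L^1$-norm by lemma \ref{lem:calculus}(b) and (G1). We may therefore also assume that $f$ is $L$-Lipschitz and supported in a closed centered ball $B$.

Let $\mathcal C$ consist of the $L$-Lipschitz symbols $h$ that are supported in $B$ and satisfy $h^*=f^*$ and $J_c(h)\geq J_c(f)$. This set contains $f$ and is compact in the uniform norm. By proposition \ref{prop:steiner} it is invariant under every symmetrization $h\mapsto h^e$. Choose $h\in\mathcal C$ maximizing $\int hg_1$. On each line $w+\C e$ the function $g_1$ is strictly symmetric decreasing about $w$. So $\int h^eg_1>\int hg_1$ unless $h^e=h$, and we conclude that $h=h^e$ for all $e$.

In particular, $h$ is invariant under every rotation of a line $\C e$ that fixes its orthogonal complement. By the spectral theorem these rotations generate $U(d)$, which acts transitively on spheres. Thus $h$ is radial. It decreases along the lines $\C e$, so $h=f^*$.
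\end{proof}

\isoperimetric*
\begin{proof}
The inequality follows from lemmas \ref{lem:iteration} and \ref{lem:loewner}, and balls give equality by (G2).

Conversely, assume equality for $f=\chi_\Omega$. By lemma \ref{lem:loewner} there is a $c$ with $J_c(f)=J_c(f^*)$. Since $J_c(f)\leq J_c(f^e)\leq J_c(f^*)$, equality holds in proposition \ref{prop:steiner} for every $e$. So $f$ is the translate of $f^e$ by some $a_e\in\C e$.

The function $f*g_1$ is continuous and vanishes at infinity, so it attains its maximum on a compact set. After a translation, the smallest closed ball containing this set is centered at the origin. Every isometry that preserves $f$ then fixes the origin. We apply this to the rotations about the complex hyperplane $a_e+(\C e)^\perp$ and find that $a_e=0$. Hence $f=f^e$ for all $e$, and as in the previous proof $f(z)=q(|z|)$ for some function $q$. Moreover $r\mapsto q(\sqrt{r^2+|w|^2})$ is essentially nonincreasing for almost every $w$. Letting $w\to0$, we see that $\Omega$ is a ball.
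\end{proof}

\section{Sharp lower bounds for accumulated Cohen class distributions}\label{sec:sharp}

The error $\|\rho_\Omega-\chi_\Omega\|_{L^1}$ is governed by piecewise linear functions of $T_\Omega$, which are not admissible. For such functions we slice along the complex normal of a half-space and show that no bounded perturbation improves it. The passage from half-spaces to general sets then follows the blow-up method of Fonseca and M\"uller \cite{FM}, compare also \cite{AB}. In this section $B_r$ is the centered ball of radius $r$.

\subsection{A local density for the trace}
Let $\phi$ be a polynomial with $\phi(0)=\phi(1)=0$. For a measurable set $A\subset\Rdd$, possibly of infinite measure, define
\[
e_A(z)=\tr\big[\phi(T_A)\Pi_z\big].
\]
If $|A|<\infty$, then $\int e_A=\tr\phi(T_A)$. The density vanishes when $A$ is empty or the whole space.

\begin{lem}\label{lem:local}
\begin{enumerate}[(a)]
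\item There are constants $C,\beta>0$ such that, for all $A$, $A'$ and $z$,
\[
|e_A(z)-e_{A'}(z)|\leq C\int_{A\sd A'}e^{-\beta|z-y|^2}\,dy .
\]
\item If $H$ is a half-space, then $e_H$ is a function of the signed distance to $\partial H$, and the integral of this function over $\R$ is $c_\phi$.
\item We have $\tr\phi(T_{B_R})=(c_\phi+o(1))|\partial B_R|$ as $R\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:Tf}, $\tr[T_A^m\Pi_z]$ is the integral of $\prod_{i=1}^m(\chi_A*g_{v-1/2})(y_i)$ against a kernel with absolute value
\[
\exp\Big(-\frac\pi2\big(|z-y_1|^2+|y_1-y_2|^2+\dots+|y_m-z|^2\big)\Big).
\]
Replacing $A$ by $A'$ in one factor at a time gives (a).

For (b), we may take $H=\{x_1>0\}$ by (G2). Then $T_H$ has Weyl symbol $F(x_1)$, so it is the operator of multiplication by $F(t_1)$. Hence $e_H(z)=\sqrt2\int\phi(F(t))e^{-2\pi(t-x_1)^2}dt$, whose integral in $x_1$ is $c_\phi$.

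Consider $e_{B_R}$ at signed distance $t$ from the sphere. By (a) it is $O(e^{-\beta t^2/2})$, and it converges to the corresponding value of $e_H$ as $R\to\infty$. Integration in polar coordinates gives (c).
\end{proof}

\subsection{Minimality of half-spaces}
In the next two lemmas the polynomial $\phi$ is also concave on $[0,1]$. In particular $e_A\geq0$.

\begin{lem}\label{lem:halfspace}
If $H$ is a half-space and $A\sd H$ is bounded, then $\int(e_A-e_H)\geq0$.
\end{lem}
\begin{proof}
Let $m(s)$ be the value of $\tr\phi(T_\Delta)$ for a planar disc $\Delta$ of area $s$. We first claim that every $\Omega\subset\C^d$ of finite measure, with slices $\Omega_w$, satisfies
\begin{equation}\label{eq:sliced}
\tr\phi(T_\Omega)\geq\int\tr\phi(S_w)\,dw\geq\int m(|\Omega_w|)\,dw .
\end{equation}
The first step is an inequality of Berezin--Lieb type. Let $\xi$ be a unit eigenvector of $T_\Omega$ and let $\mathsf P_w$ be the spectral measure of $S_w$. Then $\int\inner{(\mathsf P_w(\cdot)\otimes E_w)\xi}{\xi}\,dw$ is a probability measure on $[0,1]$ whose mean is the eigenvalue of $\xi$. We apply Jensen's inequality and sum over an eigenbasis. The second step follows from lemma \ref{lem:planar} and the Hardy--Littlewood--P\'olya inequality, since the two sequences of eigenvalues have the same sum.

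Next we show that
\begin{equation}\label{eq:mprime}
m'(s)\to0\qquad\text{as }s\to\infty .
\end{equation}
Let $\Delta_R=\{\zeta\in\C:|\zeta-R|<R\}$. The derivative of $T_\Delta$ with respect to the area is the average of $\alpha_\zeta(G^{(1)})$ over $\zeta\in\partial\Delta$. By (G2) we get $m'(\pi R^2)=\tr[\phi'(T_{\Delta_R})G^{(1)}]$. As $R\to\infty$, the operator $T_{\Delta_R}$ increases strongly to multiplication by $F$. The integral kernel of $G^{(1)}$ equals $F'$ on the diagonal. So the limit in \eqref{eq:mprime} is $\int\phi'(F)F'=\phi(1)-\phi(0)=0$.

Now take $H=\{x_1>0\}$, and let $B$ be a centered ball containing $A\sd H$. Put
\[
Z_R=\Delta_R\times\C^{d-1},\qquad A_R=(A\cap B)\cup(Z_R\setminus B),\qquad\gamma_R=\int(e_{A_R}-e_{Z_R}).
\]
By lemma \ref{lem:local}(a) and dominated convergence, $\gamma_R\to\int(e_A-e_H)$. We will show that
\begin{equation}\label{eq:relative}
\gamma_R\geq\gamma_R':=\int\big(m(|(A_R)_w|)-m(\pi R^2)\big)\,dw .
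\end{equation}
This proves the lemma. Indeed, the difference $|(A_R)_w|-\pi R^2$ is uniformly bounded and vanishes outside a fixed bounded set, so $\gamma_R'\to0$ by \eqref{eq:mprime}.

For $d=1$, \eqref{eq:relative} is a case of \eqref{eq:sliced}. For $d\geq2$ the cylinder $Z_R$ has infinite measure, and we repeat the perturbation to make the effect of truncating it negligible. Fix $R$ and a large $\ell$. Divide the cube $[0,n\ell]^{2d-2}$ into $n^{2d-2}$ cubes $W_j$ of side $\ell$ with centers $w_j$. Let $\Omega$ be the set that agrees with $A_R+(0,w_j)$ on each cell $\C\times W_j$ and is empty elsewhere.

The sets $\Omega$ and $A_R+(0,w_j)$ differ only in the balls $B+(0,w_i)$ with $i\neq j$, and in the part of $Z_R$ that lies outside all cells. Also $\int e_{Z_R}(\zeta,w)\,d\zeta=m(\pi R^2)$ for every $w$. So lemma \ref{lem:local}(a), applied on each cell and outside the cells, gives
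\[
\tr\phi(T_\Omega)\leq n^{2d-2}\big(\ell^{2d-2}m(\pi R^2)+\gamma_R+\varepsilon_\ell\big)+O\big((n\ell)^{2d-3}\big),
\]
where $\varepsilon_\ell$ does not depend on $n$ and tends to $0$ as $\ell\to\infty$. On the other hand, \eqref{eq:sliced} gives
\[
\tr\phi(T_\Omega)\geq n^{2d-2}\big(\ell^{2d-2}m(\pi R^2)+\gamma_R'\big).
\]
We divide by $n^{2d-2}$, let $n\to\infty$ and then let $\ell\to\infty$. This proves \eqref{eq:relative}.
\end{proof}

We refer to \cite{AFP} for sets of finite perimeter, and write $\Per(E;U)$ for the perimeter of $E$ in an open set $U$.

\begin{lem}\label{lem:liminf}
Let $R_n\to\infty$, and let $\chi_{E_n}\to\chi_E$ in $L^1_{\mathrm{loc}}$, where $E$ has finite perimeter. Suppose that the measures
\[
\mu_n(U)=R_n^{1-2d}\int_{R_nU}e_{R_nE_n}
\]
have uniformly bounded mass. Then $\liminf_n\mu_n(U)\geq c_\phi\Per(E;U)$ for every open set $U$.
\end{lem}
\begin{proof}
Let $A$ be any measurable set and let $H$ be a half-space with $0\in\partial H$. Apply lemma \ref{lem:halfspace} to $A'=(A\cap B_r)\cup(H\setminus B_r)$. By lemma \ref{lem:local}(a), we may compare $e_{A'}$ with $e_A$ inside $B_r$ and with $e_H$ outside $B_r$. This gives
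\[
\int_{B_r}e_A\geq\int_{B_r}e_H-C\int_{A\sd H}e^{-\beta(|y|-r)^2/2}\,dy .
\]
Fix $\eta\in(0,1)$ and average over $(1-\eta)L<r<L$. Let $\kappa$ be the volume of the unit ball in $\R^{2d-1}$. Since $e_A\geq0$, lemma \ref{lem:local}(b) yields
\begin{equation}\label{eq:localbound}
\int_{B_L}e_A\geq\big(c_\phi\kappa(1-\eta)^{2d-1}-o(1)\big)L^{2d-1}-\frac{C}{\eta L}\,|(A\sd H)\cap B_{2L}|
\end{equation}
as $L\to\infty$, uniformly in $A$.

Let $\mu$ be any weak-$*$ limit of a subsequence of $\mu_n$. Take a point of the reduced boundary of $E$, which we move to the origin, and let $H$ be the tangent half-space there. We use \eqref{eq:localbound} with $A=R_nE_n$ and $L=R_nr$, and let $n\to\infty$ to find
\[
\mu(\overline{B_r})\geq c_\phi\kappa(1-\eta)^{2d-1}r^{2d-1}-\frac{C}{\eta r}\,|(E\sd H)\cap B_{2r}| .
\]
By De Giorgi's theorem \cite[Thm.~3.59]{AFP}, the last term is $o(r^{2d-1})$ as $r\to0$. As $\eta$ is arbitrary, $\mu$ has lower $(2d-1)$-dimensional density at least $c_\phi$ at every point of the reduced boundary. Hence $\mu\geq c_\phi\Per(E;\cdot)$ by \cite[Thm.~2.56]{AFP}. The lemma follows, because the measure of an open set is lower semicontinuous under weak-$*$ convergence.
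\end{proof}

\subsection{Asymptotic optimality of balls}

\asymptotic*
\begin{proof}
Since $\phi$ is concave and Lipschitz, $\phi(t)/(t(1-t))$ extends to a continuous positive function on $[0,1]$. We approximate this function uniformly from above and below by polynomials. The limit for balls then follows from lemma \ref{lem:local}(c).

Let $R_n$ be the radius of $\Omega_n^*$ and put $E_n=\Omega_n/R_n$, so that $|E_n|=|B_1|$. Consider a subsequence along which $\tr\phi(T_{\Omega_n})/|\partial\Omega_n^*|$ has a finite limit $\Lambda$. It suffices to show that $\Lambda\geq c_\phi$, and that in case of equality a further subsequence is asymptotically round.

We begin with compactness. By (G1),
\[
\frac12\iint|\chi_{\Omega_n}(z)-\chi_{\Omega_n}(y)|\,g_{2v}(z-y)\,dz\,dy=\tr(T_{\Omega_n}-T_{\Omega_n}^2)\leq C\tr\phi(T_{\Omega_n})\leq CR_n^{2d-1}.
\]
We have $g_v+|\nabla g_v|\leq Cg_{2v}$ and $\int\nabla g_v=0$. So the functions $u_n(z)=(\chi_{\Omega_n}*g_v)(R_nz)$ satisfy
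\[
\|\nabla u_n\|_{L^1}\leq C,\qquad\|u_n-\chi_{E_n}\|_{L^1}\leq C/R_n .
\]
By the coarea formula there are levels $t_n\in(\frac13,\frac23)$ for which the sets $E_n'=\{u_n>t_n\}$ have uniformly bounded perimeter. Moreover $|E_n'\sd E_n|\to0$.

Tile $\Rdd$ by cubes of volume $4|B_1|$. For each $n$, order the cubes so that the measures $a_1\geq a_2\geq\dots$ of their intersections with $E_n'$ decrease. The relative isoperimetric inequality gives $\sum_ja_j^{1-1/(2d)}\leq C$. Since $a_J\leq C/J$, we obtain
\begin{equation}\label{eq:tight}
\sum_{j>J}a_j\leq CJ^{-1/(2d)}\qquad\text{uniformly in }n .
\end{equation}
Pass to a subsequence along which, for all $j$ and $k$, the distance between the $j$th and the $k$th cube either stays bounded or tends to infinity. This divides the indices into classes. Let $y_n^i$ be the center of the first cube in class $i$. Along a further subsequence, each $E_n-y_n^i$ converges in $L^1_{\mathrm{loc}}$ to a set $E^i$ of finite perimeter. By \eqref{eq:tight}, $\sum_i|E^i|=|B_1|$.

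The Bernstein polynomials $\phi_m$ of $\phi$ are concave, vanish at $0$ and $1$, satisfy $\phi_m\leq\phi$ and converge to $\phi$. We apply lemma \ref{lem:liminf} to $\phi_m$, on balls of a fixed radius around finitely many of the points $y_n^i$. These balls are disjoint for large $n$. Then we let the radius, the number of points and $m$ tend to infinity. Together with the Euclidean isoperimetric inequality, this gives
\[
\Lambda\geq c_\phi\sum_i\frac{\Per(E^i;\Rdd)}{|\partial B_1|}\geq c_\phi\sum_i\Big(\frac{|E^i|}{|B_1|}\Big)^{1-1/(2d)}\geq c_\phi .
\]
If $\Lambda=c_\phi$, then exactly one $E^i$ has positive measure, and it is a unit ball. Since $|E_n|=|E^i|$, the sets $E_n-y_n^i$ converge to it in $L^1$.
\end{proof}

\subsection{The smallest error of an accumulated Cohen class distribution}

\accumulated*
\begin{proof}
Write $\lambda_k=\lambda_k(T_\Omega)$. As observed in \cite{APR,LS}, the relations $0\leq\rho_\Omega\leq1$, $\int\rho_\Omega=A_\Omega$ and $\int_\Omega\rho_\Omega=\sum_{k\leq A_\Omega}\lambda_k$ imply that
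\[
\|\rho_\Omega-\chi_\Omega\|_{L^1}=|\Omega|+A_\Omega-2\sum_{k=1}^{A_\Omega}\lambda_k .
\]
The last sum is the minimum of $\theta A_\Omega+\tr(T_\Omega-\theta)_+$ over $\theta\in(0,1)$. Define
\[
\phi_\theta(t)=(1-\theta)t-(t-\theta)_+=\min\{(1-\theta)t,\ \theta(1-t)\}.
\]
Since $\tr T_\Omega=|\Omega|$ and $0\leq A_\Omega-|\Omega|<1$, we get
\begin{equation}\label{eq:error}
\Big|\,\|\rho_\Omega-\chi_\Omega\|_{L^1}-2\sup_{0<\theta<1}\tr\phi_\theta(T_\Omega)\Big|\leq1 .
\end{equation}
Integration by parts shows that $c_{\phi_\theta}=\frac{v}{2\pi}F'(F^{-1}(\theta))$. This has a strict maximum at $\theta=\frac12$, with value $\sqrt v/(2\pi)$. The lower bound and the statement about asymptotic roundness now follow from \eqref{eq:error} and theorem \ref{thm:asymptotic} with $\phi=\phi_{1/2}$.

For balls, the functions $\theta\mapsto\tr\phi_\theta(T_{B_R})/|\partial B_R|$ are concave and converge pointwise to $c_{\phi_\theta}$. Hence they converge locally uniformly on $(0,1)$, and for large $R$ their maxima are attained in $[\frac14,\frac34]$. So the maxima converge to $\sqrt v/(2\pi)$, and \eqref{eq:error} shows that balls attain the bound.
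\end{proof}

\section{Examples and further questions}

\subsection{Examples of admissible functions}
The functions $\log t$, $-\log(1-t)$, $t^a$ with $0<a\leq1$ and $-t^a$ with $-1<a<0$ are operator monotone on $(0,1)$, see \cite[Ch.~V]{Bhatia}. So is $-c/(1+ct)$ for $c\geq-1$. Therefore
\[
t\log t,\qquad(1-t)\log(1-t),\qquad t^p\ \ (1<p\leq2),\qquad-t^p\ \ (0<p<1),\qquad-\log(1+ct)
\]
are admissible. Their traces are finite for a ball $B$. Indeed, $\chi_B\leq Cg_1$ gives $T_B\leq CG_{v+1}$, and the eigenvalue of $G_{v+1}$ on $h_\alpha$ decays geometrically in $|\alpha|$. Corollary \ref{cor:main} thus follows from theorem \ref{thm:main}.

\begin{rem}
Let $v=\frac12$. The first quantity in corollary \ref{cor:main}(i) is then the entanglement entropy of the region $\Omega$ in the filled lowest Landau level on $\C^d$, see \cite{CE}. If $N(\Omega)$ counts the points of the Ginibre process on $\C^d$ that lie in $\Omega$, then $\mathbb E(1+c)^{N(\Omega)}=\det(I+cT_\Omega)$. So part (iii) says that balls minimize $\mathbb Ee^{\theta N(\Omega)}$ for every real $\theta$, and also the probability that $\Omega$ contains no point.
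\end{rem}

\subsection{A nonexample: large Schatten exponents}
For $d\geq2$ the second eigenvalue of a ball is degenerate. A small deformation raises one of its copies, and a very high power detects this.

\breaking*
\begin{proof}
In the variables of (G4), write $(r_1,\dots,r_d)=r\theta$, where $r=\pi|z|^2$ and $\theta$ lies in the standard simplex. Let $\mathbb E$ denote the uniform average over this simplex, so that $\mathbb E\theta_1=1/d$. Put $\psi(\theta)=\varepsilon(\theta_1-1/d)$. Since $d\geq2$, the variable $\theta_1$ has positive variance, and we can fix $\varepsilon>0$ so small that
\[
q:=\mathbb E\big[d\cdot\theta_1e^{-\psi}\big]=1-\varepsilon d\operatorname{Var}(\theta_1)+O(\varepsilon^2)<1 .
\]
Then fix $\tau>0$ with $e^{-q\tau}>de^{-\tau}$. For large $s$ define
\[
\Omega=\{r\leq b(\theta)\},\qquad b=\big(s^d+ds^{d-1}\psi\big)^{1/d}=s+\psi+O(1/s),\qquad p=\frac{\tau}{Q_{d+1}(s)} .
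\]
We have $|\Omega|=\mathbb E\,b^d/d!=s^d/d!$, so $\Omega^*=\{r<s\}$. As $s\to\infty$,
\[
\frac{Q_m(b)}{Q_m(s)}\to e^{-\psi}\ \text{ uniformly in }\theta,\qquad\frac{Q_{m+1}(s)}{Q_m(s)}\sim\frac sm .
\]

By (G4), the Hermite functions $h_0$ and $h_{(1,0,\dots,0)}$ are eigenfunctions of $T_\Omega$. Their eigenvalues are $1-\mathbb E\,Q_d(b)$ and $1-\mathbb E[d\cdot\theta_1Q_{d+1}(b)]$. Hence
\[
\liminf_{s\to\infty}\tr T_\Omega^p\geq1+e^{-q\tau}.
\]
For the ball we treat $|\alpha|=0$, $|\alpha|=1$ and $|\alpha|\geq2$ separately, and obtain
\[
\tr T_{\Omega^*}^p\leq1+de^{-\tau}+\big(1-Q_{d+2}(s)\big)^{p-1}\frac{s^d}{d!}.
\]
The last term tends to zero, because $(p-1)Q_{d+2}(s)\sim\tau s/(d+1)$. So $\tr T_\Omega^p>\tr T_{\Omega^*}^p$ for all large $s$. Since $p$ depends continuously on $s$ and tends to infinity, every large exponent occurs.
\end{proof}

\subsection{Other density operators}
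Luef and Skrettingland \cite{LS} produce new density operators by convolving with a probability density. The inequality of theorem \ref{thm:main} survives this operation, and the density may be rearranged together with the symbol.

\begin{prop}
Let $k$ be a probability density on $\Rdd$, let $f$ be a symbol and let $\Phi$ be admissible. Then
\[
\tr\Phi\big(f\star(k\star G)\big)\leq\tr\Phi\big(f^*\star(k^*\star G)\big).
\]
\end{prop}
\begin{proof}
By associativity the two operators are $T_{f*k}$ and $T_{f^**k^*}$, and by lemma \ref{lem:loewner} we may take $\Phi=\Phi_c$. Put $h=(f*k)^*$. Lemma \ref{lem:iteration} gives $J_c(f*k)\leq J_c(h)$, and lemma \ref{lem:calculus}(b) gives
\[
J_c(f^**k^*)-J_c(h)\geq\int(f^**k^*-h)\,u,\qquad u(z)=\tr\big[\Phi_c'(T_h)\alpha_z(G)\big].
\]
The operator $\Phi_c'(T_h)$ is a nonnegative combination of the projections $P_n$ onto the span of $\{h_\alpha:|\alpha|\leq n\}$. Since $\tr(P_n\Pi_z)=Q_{n+1}(\pi|z|^2)$, the function $u$ is symmetric decreasing. By the Riesz inequality, $\int_Bh\leq\int_Bf^**k^*$ for every centered ball $B$. So the last integral is nonnegative.
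\end{proof}

\subsection{Remaining questions}
For $d\geq2$, our results do not decide whether balls maximize the Schatten $p$-norm when $2<p\leq p_d$. Theorem \ref{thm:accumulated} identifies the best domains for $\rho_\Omega$ only in the limit of large measure. We also do not know whether $\tr\Phi(\chi_\Omega\star S)\leq\tr\Phi(\chi_{\Omega^*}\star\Pi)$ holds for every density operator $S$ and every admissible $\Phi$.

\end{document}
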